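\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
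\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A NON-LIFTABLE FANO FOURFOLD IN CHARACTERISTIC THREE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano variety, positive characteristic, lifting, Akizuki--Nakano vanishing, Frobenius kernel}
\subjclass[2020]{Primary: 14J45, Secondary: 14G17, 14D15, 14C05}

\begin{abstract}
We construct a smooth Fano fourfold in characteristic three which does not lift modulo $9$ and on which Akizuki--Nakano vanishing fails. Four is the smallest possible dimension; it had so far been reached only in characteristic two. The fourfold is rational, has obstructed deformations, and lifts to characteristic zero once a cube root of unity is adjoined to the Witt vectors.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field. By a \emph{Fano variety} over $k$ we always mean a smooth connected projective variety with ample anticanonical bundle. Our subject is the deformation theory of such varieties in positive characteristic.

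Over the complex numbers, the Akizuki--Nakano theorem gives
\begin{equation}
\label{AN}
H^i(X,\Omega^j_X\otimes A^{-1})=0 \qquad \text{for $A$ ample and } i+j<\dim X.
\end{equation}
For a Fano variety it follows that $H^2(X,T_X)=0$, so deformations are unobstructed. In characteristic $p>0$, the vanishing of $H^2(X,T_X)$ would also provide a lift of $X$ to the ring of Witt vectors $W(k)$. However, (\ref{AN}) can fail, and one would like to know the smallest dimension in which a Fano variety can violate it, or fail to lift.

\medskip
Kawakami and Tanaka \cite{KT1,KT2} prove that Fano threefolds satisfy (\ref{AN}) and lift to $W(k)$, in every characteristic. The first counterexamples in higher dimension are homogeneous spaces with non-reduced stabiliser: a sixfold in characteristic two, due to Haboush and Lauritzen \cite{HL}, and the varieties of Totaro \cite{Tot}, of dimension $5$ for $p=2$ and $2p-1$ for odd $p$. Zdanowicz \cite{Zda} shows that Totaro's varieties do not lift modulo $p^2$, and Sotto \cite{Sot} extends this to most homogeneous spaces with non-reduced stabiliser when $p\geq5$. Recently, Waldron and Witaszek \cite{WW} found a Fano fourfold in characteristic two whose cotangent bundle contains an ample invertible subsheaf; by \cite{DI}, it does not lift modulo $4$.

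These results leave open whether every Fano fourfold in odd characteristic satisfies (\ref{AN}) and lifts to $W(k)$. We answer both questions in the negative.

\begin{maintheorem}
\label{main}
Let $k$ be algebraically closed of characteristic three. There is a rational Fano fourfold $X$ over $k$ such that:
\begin{enumerate}[(a)]
\item $H^2(X,T_X)\neq 0$; equivalently $H^2(X,\Omega^1_X\otimes\omega_X)\neq0$, so that $(\ref{AN})$ fails;
\item $X$ does not lift to $W_2(k)=W(k)/9W(k)$.
\end{enumerate}
\end{maintheorem}

The variety $X$ is easy to describe. It is the subscheme of $\Hilb^3(\PP^2)$ parametrising those $Z$ for which the trace map of the algebra $\cO_Z$ vanishes identically. The diagonal torus $\Gm^2$ acts on it, and hence so does the Frobenius kernel
\[
\mu=\mu_3\times\mu_3
\]
of this torus. We deduce Theorem \ref{main} by determining exactly when this action lifts.

\begin{maintheorem}
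\label{equivariant}
Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$. Then $X$ lifts to $R$ together with its action of $\mu$ if and only if $R$ contains a primitive cube root of unity.
\end{maintheorem}

In particular, $X$ is the reduction of a Fano fourfold of characteristic zero, although every such lift is ramified.

\medskip
Section \ref{sec:prelim} recalls what we need about the Hilbert scheme and about equivariant deformations. It also contains a variant of the vanishing theorem of Deligne, Illusie and Raynaud, which shows that part (a) of Theorem \ref{main} implies part (b).

Both theorems are proved in Section \ref{sec:fourfold}. The fourfold has a $\mu$-invariant contraction onto a plane, whose general fibre is non-reduced and contains no fixed point of $\mu$. In any equivariant lift, the generic fibre of this contraction becomes a Severi--Brauer surface, still without fixed points. This is only possible over a field containing the cube roots of unity. Proving non-liftability by first lifting a group action is an idea which goes back to Serre \cite{Ser}; it is used for connected groups in \cite{Zda} and \cite{Sot}.

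In Section \ref{sec:consequences} we conclude that, in characteristic three, all Fano varieties of dimension $n$ lift to $W(k)$ if and only if $n\leq 3$. We also show that the deformations of $X$ are already obstructed in equal characteristic. The case of fourfolds in characteristic at least five is not settled here.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Notation and conventions}
From now on $k$ has characteristic $p>0$. The letter $R$ denotes a complete discrete valuation ring of characteristic zero, with uniformiser $\pi$, residue field $k$ and fraction field $K$.

A \emph{lift} of a smooth projective variety $V$ to $R$, or to a quotient of $R$, is a flat proper scheme over that ring together with an identification of its special fibre with $V$. A lift is smooth. If $V$ is Fano, the relative anticanonical bundle of a lift is ample. When a diagonalisable group scheme acts on $V$, an \emph{equivariant lift} is a lift with an action of the diagonalisable group scheme having the same characters, which extends the given action.

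\begin{lemma}
\label{rational}
Let $V$ be a smooth projective rational variety and $A$ an ample line bundle. Then, for all $j\geq1$,
\[
H^j(V,\cO_V)=0 \quad\text{and}\quad H^0(V,\Omega^j_V\otimes A^{-1})=0 .
\]
\end{lemma}

\begin{proof}
The groups $H^j(V,\cO_V)$ are birational invariants of smooth projective varieties, by \cite{CR}. Suppose that $s$ is a nonzero section of $\Omega^j_V\otimes A^{-1}$, and choose a nonzero section $t$ of $A^m$ for some $m\geq 1$. Then $s^{\otimes m}t$ is a nonzero section of $(\Omega^j_V)^{\otimes m}$. The space of such sections is a birational invariant, and it vanishes for projective space, a contradiction.
\end{proof}

\subsection{The Hilbert scheme of three points}
Let $S=\Proj k[x_0,x_1,x_2]$ and $\cH=\Hilb^3(S)$. By \cite{Fog}, $\cH$ is smooth and connected of dimension six; more precisely, $\Hilb^3(\PP^2_\Z)$ is smooth over $\Z$ with geometrically connected fibres. Let $\cZ\subset \cH\times S$ be the universal subscheme and $q\colon \cZ\to\cH$ the projection, which is finite and flat of degree three. We set
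\[
\lambda_d=\det q_*\bigl(\cO_S(d)|_{\cZ}\bigr).
\]

\begin{lemma}
\label{lambda}
The line bundle $\lambda_3$ is ample, and $\omega_\cH\simeq\lambda_0\otimes\lambda_3^{-1}$.
\end{lemma}

\begin{proof}
A subscheme $Z$ of length three imposes independent conditions on conics, so its ideal sheaf is $3$-regular. Hence $Z$ imposes independent conditions on cubics and is cut out by cubics. This gives an injective, hence finite, morphism from $\cH$ to the Grassmannian of three-dimensional quotients of $H^0(S,\cO_S(3))$. The Pl\"ucker bundle pulls back to $\lambda_3$, which is therefore ample.

Let $N$ be the norm of $\cO_S(1)|_\cZ$ along $q$, so that $\lambda_d\simeq\lambda_0\otimes N^d$. We must show that $\omega_\cH\simeq N^{-3}$. In characteristic zero this expresses the fact that the Hilbert--Chow morphism is crepant; see \cite{Bea}. Both line bundles are defined on $\Hilb^3(\PP^2_\Z)$. This scheme is regular and its fibres over the primes are integral principal divisors. Hence two line bundles which agree on its generic fibre are isomorphic.
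\end{proof}

We use two kinds of charts. The second one is the Delone--Faddeev description of cubic algebras, in the form of \cite[Section 4]{GGS}.

\begin{lemma}
\label{charts}
Let $x,y$ be affine coordinates on the complement $\Aff^2$ of a line in $S$.
\begin{enumerate}[(1)]
\item The open subset of $\Hilb^3(\Aff^2)$ where $1,x,x^2$ is a basis of $\cO_Z$ is an affine space with coordinates $e_1,e_2,e_3,c_0,c_1,c_2$. The universal subscheme is given by
\[
x^3-e_1x^2+e_2x-e_3=0,\qquad y=c_0+c_1x+c_2x^2 .
\]
We have $\Tr(x)=e_1$ and $\Tr(x^2)=e_1^2-2e_2$.
\item The open subset where $1,x,y$ is a basis of $\cO_Z$ is an affine space with coordinates $s,t,a,b,c,d$. With $\xi=x-s$ and $\eta=y-t$, the universal subscheme is given by
\[
\xi\eta=-ad,\qquad \xi^2=-ac+b\xi-a\eta,\qquad \eta^2=-bd+d\xi-c\eta .
\]
We have $\Tr(x)=3s+b$ and $\Tr(y)=3t-c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. In (2), a point with values in a $k$-algebra $C$ is the same as a commutative and associative multiplication on $C\oplus Cx\oplus Cy$ with unit $1$. There are unique $s,t\in C$ such that $(x-s)(y-t)$ lies in $C$. Write
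\[
\xi\eta=n,\qquad \xi^2=l+b\xi-a\eta,\qquad \eta^2=m+d\xi-c\eta .
\]
Associativity amounts to $\xi^2\cdot\eta=\xi\cdot(\xi\eta)$ and $\eta^2\cdot\xi=\eta\cdot(\xi\eta)$. These two relations are equivalent to $n=-ad$, $l=-ac$ and $m=-bd$. The multiplication table gives $\Tr(\xi)=b$ and $\Tr(\eta)=-c$.
\end{proof}

\subsection{Equivariant lifts}
The following is standard deformation theory.

\begin{lemma}
\label{deformation}
Let $G$ be a finite diagonalisable group scheme acting on a Fano variety $V$.
\begin{enumerate}[(1)]
\item If $H^2(V,T_V)=0$, then $V$ has an equivariant lift to $R$.
\item If $H^2(V,\cO_V)=0$, then every $G$-linearised line bundle on $V$ extends to a $G$-linearised line bundle on any equivariant lift to $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
An equivariant lift $V_n$ to $R/\pi^n$ is the same as a flat deformation $[V_n/G]\to BG$ of the smooth representable morphism $[V/G]\to BG$. By \cite[Theorem 1.4]{Ols}, the obstruction to extending it to $R/\pi^{n+1}$ lies in $H^2([V/G],T_V)$. This group equals $H^2(V,T_V)^G$, because $G$ is linearly reductive. Likewise, the obstruction to extending a line bundle from $[V_n/G]$ to $[V_{n+1}/G]$ lies in $H^2(V,\cO_V)^G$.

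Both statements thus hold for formal schemes. The anticanonical bundle is ample and $G$ is finite, so Grothendieck's existence theorem algebraises the formal lift, the action, the line bundle and its linearisation.
\end{proof}

\subsection{Vanishing in degree three}
For a variety which lifts modulo $p^2$, \cite[Corollaire 2.8]{DI} gives (\ref{AN}) in the range $i+j<p$. We need the case $i+j=p=3$. For rational varieties, a small modification of the same proof covers it. See \cite{IY} for related characterisations of Akizuki--Nakano vanishing on Fano varieties.

\begin{proposition}
\label{criterion}
Let $p\geq3$ and let $V$ be a rational Fano fourfold. If $V$ lifts to $W_2(k)$, then $H^2(V,T_V)=0$.
\end{proposition}

\begin{proof}
We show that every ample line bundle $A$ satisfies
\begin{equation}
\label{degree3}
H^i(V,\Omega^j_V\otimes A^{-1})=0\qquad\text{for } i+j=3 .
\end{equation}
This is enough, since $H^2(V,T_V)$ is dual to $H^2(V,\Omega^1_V\otimes\omega_V)$. As $i<4$, Serre duality and Serre vanishing give (\ref{degree3}) for all high powers of $A$. So we may assume that it holds for $A^p$, and deduce it for $A$.

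Let $\varphi\colon V\to V'$ be the relative Frobenius morphism, and let $A'$ be the base change of $A$ to $V'$, so that $\varphi^*A'\simeq A^p$. Consider the complex of $\cO_{V'}$-modules
\[
D=\varphi_*\Omega^\bullet_V\otimes A'^{-1}.
\]
Its terms are the sheaves $\varphi_*(\Omega^j_V\otimes A^{-p})$. By our assumption on $A^p$, the hypercohomology group $\mathbf H^3(V',D)$ vanishes. In the exact sequence
\[
\mathbf H^2(V',\tau_{\geq3}D)\longrightarrow \mathbf H^3(V',\tau_{\leq2}D)\longrightarrow \mathbf H^3(V',D),
\]
the first term is zero for degree reasons. Hence the middle term is zero.

Since $V$ lifts to $W_2(k)$ and $2<p$, \cite[Th\'eor\`eme 2.1]{DI} gives an isomorphism
\[
\tau_{\leq2}D\simeq\bigoplus_{j=0}^2\Omega^j_{V'}\otimes A'^{-1}[-j]
\]
in the derived category. This proves (\ref{degree3}) for $j\leq2$. The case $j=3$ is part of Lemma \ref{rational}.
\end{proof}

\section{The fourfold}
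\label{sec:fourfold}

Throughout this section $p=3$.

\subsection{Construction}
The trace map $\Tr\colon q_*\cO_\cZ\to\cO_\cH$ sends $1$ to $3=0$. It therefore factors through the vector bundle
\[
E=q_*\cO_\cZ/\cO_\cH ,
\]
which has rank two and determinant $\lambda_0$.

\begin{definition}
We denote by $X\subset\cH$ the zero scheme of the section $\Tr$ of $E^\vee$.
\end{definition}

Thus a point of $X$ with values in a $k$-algebra $C$ is a subscheme $Z\subset S_C$, finite and locally free of degree three over $C$, such that $\Tr\colon\cO_Z\to C$ is zero. In characteristic zero, Haiman \cite{Hai} uses the kernel of the trace to present the punctual Hilbert scheme as a local complete intersection in the universal family. Here the trace itself cuts out the subschemes supported at one point, as we now check.

Let $S'=\Proj k[u_0,u_1,u_2]$, and let $F\colon S\to S'$ be the Frobenius morphism, given by $u_i=x_i^3$.

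\begin{lemma}
\label{support}
For every $Z\in X(C)$ there is a unique $u\in S'(C)$ such that $Z\subset F^{-1}(u)$. This defines a morphism
\[
f\colon X\longrightarrow S'.
\]
\end{lemma}

\begin{proof}
Uniqueness holds because $Z\to\Spec C$ is faithfully flat. For existence we may work locally on $\Spec C$, and assume that $Z$ lies in the complement of a line, with affine coordinates $x,y$. The characteristic polynomial of an element $z\in\cO_Z$ is
\[
T^3-\Tr(z)\,T^2+\tfrac12\bigl(\Tr(z)^2-\Tr(z^2)\bigr)T-\det(z)=T^3-\det(z).
\]
By the Cayley--Hamilton theorem, $x^3$ and $y^3$ belong to $C$. They are the coordinates of $u$.
\end{proof}

\begin{proposition}
\label{fano}
The scheme $X$ is a rational Fano fourfold, with $\omega_X^{-1}\simeq\lambda_3|_X$.
\end{proposition}

\begin{proof}
By Lemma \ref{support}, any $Z\in X(k)$ is supported at a single point. So either $Z$ is curvilinear, or it is defined by the square of a maximal ideal. For suitable affine coordinates, it lies respectively in a chart of type (1) or of type (2) of Lemma \ref{charts}. In these charts, the equations of $X$ are
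\[
e_1=e_2=0 \qquad\text{and}\qquad b=c=0 .
\]
Hence $X$ is covered by open subsets isomorphic to $\Aff^4$.

Each open subset of type (1) meets the open subset of type (2) with the same coordinates, namely along $c_2\neq0$. Any two open subsets of type (2) meet, since both contain the first infinitesimal neighbourhood of a general point of $S$. Therefore $X$ is smooth, connected and rational, of dimension four.

As $X$ has codimension two in $\cH$, its normal bundle is $E^\vee|_X$. By adjunction and Lemma \ref{lambda},
\[
\omega_X\simeq(\omega_\cH\otimes\lambda_0^{-1})|_X\simeq\lambda_3^{-1}|_X ,
\]
and $\lambda_3$ is ample.
\end{proof}

\subsection{The contraction and the Frobenius kernel}

\begin{lemma}
\label{contraction}
The morphism $f$ is surjective and $f_*\cO_X=\cO_{S'}$.
\end{lemma}

\begin{proof}
A chart of type (1) gives coordinates $e=e_3,c_0,c_1,c_2$ on an open subset of $X$. There $f$ is given by $(x^3,y^3)=(e,v)$, where
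\begin{equation}
\label{fibre}
v=c_0^3+c_1^3e+c_2^3e^2 .
\end{equation}
In particular $f$ is dominant, hence surjective. Since $S'$ is normal, it remains to show that $k(e,v)$ is algebraically closed in $k(X)$.

Over an algebraic closure of $k(e,v)$, equation (\ref{fibre}) defines a triple plane in $\Aff^3$. So the generic fibre of $f$ is geometrically irreducible, and the algebraic closure of $k(e,v)$ in $k(X)$ is purely inseparable. It is thus enough to prove that an element $g\in k(e,v)$ which is a cube in $k(X)$ is a cube in $k(e,v)$.

In $\Omega^1_{k(X)/k}$ we have $dv=\theta\,de$, with $\theta=c_1^3+2c_2^3e$. Hence
\[
0=dg=\Bigl(\frac{\partial g}{\partial e}+\theta\,\frac{\partial g}{\partial v}\Bigr)de .
\]
The functions $e,v,\theta$ are algebraically independent, because they already take arbitrary values on $c_2=0$. So both partial derivatives of $g$ vanish, and $g$ is a cube in $k(e,v)$.
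\end{proof}

The torus $\Gm^2$ acts on $S$ by scaling $x_1$ and $x_2$. The induced action on $\cH$ preserves $X$. Its subgroup scheme $\mu=\mu_3\times\mu_3$ leaves $F$ invariant, and hence leaves $f$ invariant. We set
\[
H=f^*\cO_{S'}(1),
\]
with the $\mu$-linearisation obtained by pulling back the trivial one. By Lemma \ref{contraction}, for all $m\geq0$,
\begin{equation}
\label{sections}
H^0(X,H^m)=k[u_0,u_1,u_2]_m ,\quad\text{with trivial action of $\mu$.}
\end{equation}

\begin{lemma}
\label{nofixed}
The fixed point scheme $X^\mu$ does not dominate $S'$.
\end{lemma}

\begin{proof}
Let $Z\in X^\mu(k)$, and suppose that $f(Z)$ lies in the open subset $u_0u_1u_2\neq0$. Then $Z$ is a nonempty $\mu$-stable closed subscheme of the open orbit $\Gm^2\subset S$. So it contains a coset of $\mu$. This coset has length nine, whereas $Z$ has length three.
\end{proof}

\subsection{A ramified lift}
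We now prove that the condition in Theorem \ref{equivariant} is sufficient. The commutative algebra $F_*\cO_S$ deforms to an order in a central simple algebra of degree three, and $X$ deforms to a variety of left ideals of this order. Such varieties of ideals were introduced by Artin \cite{Art} and Van den Bergh \cite{VdB}.

\begin{proposition}
\label{lift}
Assume that $R$ contains a primitive cube root of unity $\zeta$. Then $X$ has a $\mu$-equivariant lift $\cX$ to $R$. Moreover, $f$ extends to a morphism $\cX\to\PP^2_R$ whose geometric generic fibre is a projective plane.
\end{proposition}

\begin{proof}
\textbf{Step 1:} Let $B$ be the graded $R$-algebra generated by $x_0,x_1,x_2$ in degree one, where $x_0$ is central and
\[
x_2x_1=\zeta x_1x_2 .
\]
The elements $u_i=x_i^3$ are central. The subalgebra $\bigoplus_n B_{3n}$ is a free graded module over $R[u_0,u_1,u_2]$, with basis the nine monomials
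\[
x_0^ix_1^jx_2^l,\qquad 0\leq i,j,l\leq2,\qquad i+j+l\equiv0 \pmod 3 .
\]
It defines a locally free sheaf of algebras $\cA=\cO\oplus\cA^0$ on $\PP^2_R=\Proj R[u_0,u_1,u_2]$, where $\cA^0$ is spanned by the eight monomials other than $1$. Since $\zeta$ reduces to $1$ in $k$, the restriction of $\cA$ to the special fibre $S'$ is $F_*\cO_S$.

Let $Q\to\PP^2_R$ be the scheme of locally free quotients of $\cA$ of rank three whose kernel is a left ideal. It is closed in a Grassmann bundle, hence projective over $R$. Its special fibre is
\[
Q_k=\{(u,Z)\in S'\times\cH \,:\, Z\subset F^{-1}(u)\}.
\]
The trace of the action of $\cA$ on the universal quotient is a linear map $\tau\colon\cA_Q\to\cO_Q$. By Lemma \ref{support}, the zero scheme of $\tau$ in $Q_k$ is the graph of $f$, which we identify with $X$.

\smallskip
\textbf{Step 2:} Let $U\subset\PP^2_K$ be the open subset $u_0u_1u_2\neq0$. Over $U$, the algebra $\cA$ is generated by $x=x_1/x_0$ and $y=x_2/x_0$, subject to
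\[
x^3=u_1/u_0,\qquad y^3=u_2/u_0,\qquad yx=\zeta xy .
\]
It is thus an Azumaya algebra of degree three, and $Q_U\to U$ is an \'etale locally trivial $\PP^2$-bundle. Let $\cX$ be the closure of $Q_U$ in $Q$, with its reduced structure. It is integral, and it is flat and projective over $R$ with fibres of dimension four.

Over $U$, the sheaf $\cA^0$ has as a basis the monomials $x^jy^l$ with $0\leq j,l\leq2$ and $(j,l)\neq(0,0)$. Each of them is conjugate, under $x$ or $y$, to $\zeta^{\pm1}$ times itself. So $\tau$ vanishes on $\cA^0$ over $Q_U$, hence over $\cX$. As $\tau(1)=3$, the whole map $\tau$ vanishes on the special fibre $\cX_k$.

Therefore $\cX_k$ is a closed subscheme of $X$ of dimension four. Since $X$ is integral of dimension four, $\cX_k=X$. So $\cX$ is a lift of $X$, and its projection to $\PP^2_R$ has the required properties.

\smallskip
\textbf{Step 3:} The group scheme $\mu_R$ acts on $B$ by scaling $x_1$ and $x_2$, and it fixes the $u_i$. Hence it acts on $Q$ over $\PP^2_R$. Being flat over $R$, it preserves the schematic closure $\cX$ of $Q_U$. The induced action on $X$ is the given one.
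\end{proof}

Applying Proposition \ref{lift} to $R=W(k)[\zeta]$ lets us compute an intersection number on $X$. Indeed, intersection numbers are constant in a flat family, and on $\cX_K$ the square of the hyperplane class of $\PP^2_K$ is the class of a general fibre. This gives
\begin{equation}
\label{nine}
H^2\cdot K_X^2=K_{\PP^2}^2=9 .
\end{equation}

\subsection{The obstruction}
The next statement completes the proof of Theorem \ref{equivariant}.

\begin{proposition}
\label{obstruction}
If $X$ has a $\mu$-equivariant lift $\cX$ to $R$, then $R$ contains a primitive cube root of unity.
\end{proposition}

\begin{proof}
\textbf{Step 1:} We construct an invariant fibration of $\cX_K$ over a surface.

By Lemmas \ref{rational} and \ref{deformation}(2), $H$ extends to a $\mu$-linearised line bundle $\cL$ on $\cX$. For $m\geq0$, the module $H^0(\cX,\cL^m)$ is free of finite rank over $R$, and it is graded by the characters of $\mu$. The natural map
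\[
H^0(\cX,\cL^m)/\pi H^0(\cX,\cL^m)\longrightarrow H^0(X,H^m)
\]
is injective and respects the gradings. By (\ref{sections}), it follows that $\mu$ acts trivially on $H^0(\cX_K,\cL_K^m)$, and that
\begin{equation}
\label{bound}
\dim_K H^0(\cX_K,\cL_K^m)\leq\binom{m+2}{2}.
\end{equation}

For every $m\geq0$, the line bundle $\cL^m\otimes\omega_{\cX/R}^{-1}$ is ample on the special fibre, hence on the generic fibre. So $\cL_K$ is nef. As $\cX_K$ is Fano of characteristic zero, the base point free theorem \cite[Theorem 3.3]{KM} shows that $\cL_K^m$ is globally generated for all large $m$. We obtain a morphism
\[
g\colon\cX_K\longrightarrow Y=\Proj\bigoplus_{m\geq0}H^0(\cX_K,\cL_K^m)
\]
with $g_*\cO_{\cX_K}=\cO_Y$, and an ample line bundle $M$ on $Y$ such that $\cL_K\simeq g^*M$. The morphism $g$ is $\mu$-invariant, because $\mu$ acts trivially on the section ring.

By (\ref{nine}) we have $\cL_K^2\cdot K_{\cX_K}^2=9$, so $\dim Y\geq2$. The bound (\ref{bound}) then forces
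\[
\dim Y=2\qquad\text{and}\qquad M\cdot M=1 .
\]

\smallskip
\textbf{Step 2:} We identify the generic fibre $\Phi$ of $g$.

It is a smooth geometrically connected surface over the field $L=K(Y)$, and its anticanonical bundle is ample. By the projection formula,
\[
9=\cL_K^2\cdot K_{\cX_K}^2=(M\cdot M)\,K_\Phi^2=K_\Phi^2 .
\]
So $\Phi$ is a del Pezzo surface of degree nine. In other words, it is the Severi--Brauer surface of a central simple $L$-algebra $D$ of degree three. The group $\mu_L$ acts on it over $L$.

\smallskip
\textbf{Step 3:} We show that $\Phi^\mu$ is empty.

Suppose not. Let $\Sigma\subset\cX$ be the closure of a closed point of $\Phi^\mu$, with its reduced structure. It is flat over $R$, and it is contained in the closed subscheme $\cX^\mu$. The surface $\Sigma_K$ is generically finite over $Y$, so
\[
H^2\cdot\Sigma_k=\cL_K^2\cdot\Sigma_K>0 .
\]
Hence $\Sigma_k$ dominates $S'$. Since $\Sigma_k\subset X^\mu$, this contradicts Lemma \ref{nofixed}.

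\smallskip
\textbf{Step 4:} We produce the root of unity.

Let $\overline L$ be an algebraic closure of $L$. The action on $\Phi$ is given by a Galois-equivariant homomorphism
\[
\mu(\overline L)\longrightarrow (D\otimes_L\overline L)^\times/\overline L^\times\simeq\mathrm{PGL}_3(\overline L).
\]
For $\alpha,\beta\in\mu(\overline L)$, choose representatives of their images in $(D\otimes_L\overline L)^\times$. The commutator of these representatives is a scalar $\langle\alpha,\beta\rangle$, which does not depend on the choices. The resulting pairing is bimultiplicative and Galois-equivariant, and its values are cube roots of unity.

This pairing is nontrivial. Otherwise the representatives would be commuting matrices, and a common eigenvector would give a fixed point of $\mu$ in $\Phi(\overline L)$, contrary to Step 3. So some value $\zeta=\langle\alpha,\beta\rangle$ is a primitive cube root of unity.

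An element $\sigma$ of the Galois group of $L$ acts on $\mu(\overline L)=\mu_3(\overline L)\times\mu_3(\overline L)$ by raising to a power $\varepsilon=\pm1$. Therefore
\[
\sigma(\zeta)=\langle\alpha^\varepsilon,\beta^\varepsilon\rangle=\zeta^{\varepsilon^2}=\zeta ,
\]
and $\zeta$ belongs to $L$. Finally, $L$ is a subfield of the function field of the geometrically integral variety $\cX_K$, so $K$ is algebraically closed in $L$. Thus $\zeta$ lies in $K$, and hence in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{fano}, $X$ is a rational Fano fourfold. The ring $W(k)$ contains no primitive cube root of unity $\zeta$, because $3$ is a uniformiser and $(1-\zeta)^2=-3\zeta$. By Proposition \ref{obstruction}, $X$ has no $\mu$-equivariant lift to $W(k)$. Lemma \ref{deformation}(1) now gives $H^2(X,T_X)\neq0$, which proves (a) by Serre duality. Part (b) follows from (a) and Proposition \ref{criterion}.
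\end{proof}

\section{Some consequences}
\label{sec:consequences}

\subsection{The smallest dimension}
Together with the results of Kawakami and Tanaka, Theorem \ref{main} gives a complete answer in characteristic three.

\begin{corollary}
Let $k$ be algebraically closed of characteristic three, and let $n\geq1$. The following are equivalent:
\begin{enumerate}[(1)]
\item every Fano variety of dimension $n$ over $k$ satisfies $(\ref{AN})$;
\item every Fano variety of dimension $n$ over $k$ lifts to $W(k)$;
\item every Fano variety of dimension $n$ over $k$ lifts to $W_2(k)$;
\item $n\leq3$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Serre duality, (\ref{AN}) implies $H^2(V,T_V)=0$ for a Fano variety $V$. So (1) implies (2), which clearly implies (3).

Assume (4). For $n=3$, statement (1) is \cite[Theorem B]{KT1}. For $n\leq2$ it follows from \cite[Corollaire 2.8]{DI}, since the projective line and del Pezzo surfaces lift to $W(k)$.

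It remains to see that (3) fails for $n\geq4$. Let $V=X\times\PP^{n-4}$, with projection $r\colon V\to X$, and suppose that $V_2$ is a lift of $V$ to $W_2(k)$. We argue as in \cite{CvS}. Since $r_*\cO_V=\cO_X$ and $R^1r_*\cO_V=0$, the exact sequence
\[
0\longrightarrow\cO_V\xrightarrow{\ 3\ }\cO_{V_2}\longrightarrow\cO_V\longrightarrow0
\]
remains exact after applying $r_*$. The sheaf of rings $r_*\cO_{V_2}$ then defines a lift of $X$ to $W_2(k)$, contradicting Theorem \ref{main}.
\end{proof}

\subsection{Obstructed deformations}
By Theorem \ref{main}, the moduli stack of Fano fourfolds is not smooth over $\Z[1/2]$. The existence of a ramified lift shows that even its fibre in characteristic three is singular.

\begin{corollary}
The base of the miniversal deformation of $X$ over $k$ is not formally smooth.
\end{corollary}

\begin{proof}
Write the miniversal deformation ring of $X$ over $W(k)$ as
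\[
\Lambda=W(k)[[t_1,\ldots,t_h]]/I,\qquad h=\dim H^1(X,T_X).
\]
Then $\Lambda/3\Lambda$ is the miniversal deformation ring over $k$, and its tangent space has dimension $h$. If it is formally smooth, then $I=3J$ for some ideal $J$.

Proposition \ref{lift} gives a homomorphism $\Lambda\to W(k)[\zeta]$. So $3$ is not in $I$, and $J$ is contained in the maximal ideal. Sending every $t_i$ to $0$ then maps $I$ into $9W(k)$, and defines a homomorphism $\Lambda\to W_2(k)$. This contradicts Theorem \ref{main}(b).
\end{proof}

\subsection{Other characteristics}

\begin{remark}
The trace-zero locus in $\Hilb^p(\PP^2)$ can be defined in any characteristic $p$. For $p=2$ it is the divisor $\sum a_i^2u_i=0$ in $\PP^2\times\PP^2$, where the $a_i$ are the coefficients of the line spanned by the subscheme. This is the wild conic bundle which appears in \cite{MS}, and it lifts to $\Z$.

For $p\geq5$ the proof of Proposition \ref{fano} breaks down: the line bundle $\lambda_3$ has degree $4-p$ on the curve formed by the $p$-fold points of a fixed line. We do not know whether every Fano fourfold lifts to $W(k)$ when $p\geq5$. Nor do we know whether Kodaira vanishing, that is, the case $j=0$ of (\ref{AN}), can fail for a Fano fourfold in odd characteristic.
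\end{remark}

\end{document}
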